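# Optimal contraction of the quantum Fisher volume in multi-parameter open dynamics

Claude

*Autonomous unpublished manuscript*

## Abstract

We sharpen the sign rule for the intrinsic density flow (IDF) of Xing and Fu [arXiv:2102.09586] into an optimal quantitative law. For a complete parameterization of an $N$-level system, every positive trace-preserving map $\Phi$ multiplies the intrinsic density of quantum states by at most $|\det\Phi|^{3/(2N)}$. No smaller function of $\det\Phi$ is possible. Under a time-local master equation, each canonical channel with a positive rate drains the density at a relative speed above $3/2$ times that rate, in every dimension. The resulting witness detects memory in a dynamics where the trace distance, the Bloch volume and all quantum Fisher informations of the system decrease. For qubits, we show that each two-parameter IDF measures one expectation value of the Kossakowski matrix. This gives ancilla-free, necessary and sufficient criteria for CP-divisibility and for the infinitesimal divisibility of an invertible channel.

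## I. Introduction

An open quantum system loses information to its surroundings, and the partial return of this information is the usual sign of memory. Markovian dynamics is commonly identified with divisibility into completely positive (CP) steps [1]. Any quantity that contracts under such steps provides a witness of memory. Examples are the trace distance [2], the Bloch volume of accessible states [3] and the quantum Fisher information (QFI) [4,5].

Xing and Fu [6] treated several parameters at once through the volume element of the quantum Fisher metric, which they call the intrinsic density of quantum states (IDQS). They proved that it cannot grow under channels. Its time derivative, the IDF, splits into sub-flows whose signs are opposite to those of the decay rates.

Abiuso, Scandi and co-workers [7,8] later showed that contraction of the Fisher metric at all states characterizes divisibility into positive steps (P-divisibility). With an ancilla it characterizes CP-divisibility. They also showed that Fisher backflow on the accessible states misses some non-Markovian evolutions. Separately, complete positivity is known to constrain the relaxation rates of a generator [9–11] and the singular values of a divisible channel [12,13].

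However, the Fisher criteria fix only the direction of the flow and do not say how much information a given amount of noise must remove. Without an ancilla they also cannot separate CP-divisibility from P-divisibility. The constraints on relaxation rates are quantitative, but they are only necessary conditions, even for a qubit.

In this article, we determine the least possible loss of IDQS for a given determinant of the map. The result holds in every finite dimension and assumes neither divisibility nor complete positivity. Its proof rests on an inequality that limits how far a positive map can violate majorization. For qubits we also find the optimal bound on two-parameter flows and prove that it is equivalent to complete positivity.

Section II fixes the notation, and Sec. III presents the contraction law. Section IV applies it to time-local master equations. Section V treats two-level systems, and Sec. VI concludes. The longer proofs are in the appendices.

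## II. Review of the IDF and the volume of states

Let $\rho(\boldsymbol x)$ be a smooth $d$-parameter family of full-rank states of an $N$-level system, $N\ge2$, with linearly independent derivatives $\partial_\mu\rho$. The quantum Fisher metric and the IDQS are

$$
g_{\mu\nu}=\tfrac14\mathrm{Tr}\big[\partial_\mu\rho\,\mathbb J_\rho^{-1}(\partial_\nu\rho)\big],\qquad \mathcal D_Q=\sqrt{\det g},\tag{1}
$$

where $\mathbb J_\rho(X)=(\rho X+X\rho)/2$. We call the model *complete* if $d=N^2-1$.

Let $\Phi$ be a parameter-independent, positive, trace-preserving map. Its determinant $\det\Phi$, as a linear map on matrices, is the factor by which it scales the Bloch volume [3,12]. We take $\Phi$ invertible throughout. It then preserves full rank, since otherwise all its outputs would have zero expectation value in some vector. We study the ratio

$$
R(\Phi)=\frac{\mathcal D_Q[\Phi\rho(\boldsymbol x)]}{\mathcal D_Q[\rho(\boldsymbol x)]},\tag{2}
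$$

which depends on the model only through the state and its tangent space.

A time-local master equation $\dot\rho=\mathcal K(t)\rho$ has the canonical form [14,15]

$$
\mathcal K\rho=-i[H,\rho]+\sum_i\gamma_i\Big(A_i\rho A_i^\dagger-\tfrac12\{A_i^\dagger A_i,\rho\}\Big),\tag{3}
$$

with $\mathrm{Tr}A_i=0$ and $\mathrm{Tr}A_i^\dagger A_j=\delta_{ij}$. The dynamics $\Phi_t$ is CP-divisible if and only if all $\gamma_i(t)\ge0$. Its determinant is [12,15]

$$
\det\Phi_t=\exp\Big[-N\int_0^t\gamma_\Sigma\,dt'\Big],\qquad \gamma_\Sigma=\sum_i\gamma_i .\tag{4}
$$

The relative IDF is $\mathcal I^R=d\ln\mathcal D_Q/dt$. The bounds of Ref. [6] read

$$
R(\Phi)\le1\ \text{ for channels},\qquad \mathcal I^R\le0\ \text{ if all }\gamma_i\ge0 .\tag{5}
$$

## III. Optimal contraction of the intrinsic density

### A. Contraction law

Consider a complete model, and let $\lambda$ and $\lambda'$ be the spectra of $\rho$ and $\Phi\rho$. The eigenvalues of $\mathbb J_\rho$ are $(\lambda_j+\lambda_k)/2$. Compressing $\mathbb J_\rho^{-1}$ to the traceless matrices multiplies its determinant by $\mathrm{Tr}[\mathbb J_\rho(\mathbb 1)]/N=1/N$, which is independent of $\rho$. This recovers the known Bures measure [16] and gives

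$$
R(\Phi)=|\det\Phi|\,e^{[F(\lambda)-F(\lambda')]/2},\qquad F(\lambda)=\sum_{j,k=1}^N\ln(\lambda_j+\lambda_k).\tag{6}
$$

Our main result is the following. *For every invertible positive trace-preserving map and every complete model, at every full-rank state,*

$$
\boxed{R(\Phi)\le|\det\Phi|^{3/(2N)} .}\tag{7}
$$

The exponential in Eq. (6) can exceed one, because a non-unital map can purify the state. To control this effect, we define

$$
\Delta=\int_0^\infty\big[h_{\lambda'}(s)-h_\lambda(s)\big]_+\frac{ds}{s^2},\qquad h_\lambda(s)=\sum_j[\lambda_j-s]_+,\tag{8}
$$

where $[y]_+=\max(y,0)$. This quantity vanishes exactly when $\lambda$ majorizes $\lambda'$ [17]. It obeys two inequalities (for proofs, see Appendices A and B):

$$
\Delta\le-\frac1N\ln|\det\Phi|,\tag{9}
$$

$$
F(\lambda)-F(\lambda')\le(2N-3)\,\Delta .\tag{10}
$$

Inserting them into Eq. (6) gives $\ln R\le\big(1-\frac{2N-3}{2N}\big)\ln|\det\Phi|$, which is Eq. (7).

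### B. Properties

**b1.** *The law is optimal.* For every $N$ and every $\delta\in(0,1]$, the supremum of $R$ over states and over channels with $\det\Phi=\delta$ equals $\delta^{3/(2N)}$. It is approached within a Lindblad semigroup (for proof, see Appendix C).

**b2.** *Nearly all parameters are needed.* If $d\le N^2-4$, the same supremum, taken also over $d$-parameter models, equals one for every $\delta$ (Appendix C). For such $d$, no function of the determinant improves on Eq. (5).

**b3.** *Revivals have a universal envelope.* Since Eq. (7) does not assume divisibility, every physical solution of Eq. (3) obeys, for complete models,

$$
\mathcal D_Q(t)\le \mathcal D_Q(0)\,\exp\Big[-\frac32\int_0^t\gamma_\Sigma\,dt'\Big].\tag{11}
$$

This holds even when some rates are negative, and the constant $3/2$ is independent of $N$.

**b4.** *Noise has a minimal cost in estimation.* The quantum Cramér–Rao bound on the determinant of the covariance matrix is proportional to $\mathcal D_Q^{-2}$. For state tomography, $\Phi$ therefore raises this bound by a factor of at least $|\det\Phi|^{-3/N}$.

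## IV. Intrinsic density flow with a time-local master equation

Let $|j\rangle$ be an eigenbasis of the current state $\rho$, and put $w_j=\sum_k(\lambda_j+\lambda_k)^{-1}$. For a complete model (for details, see Appendix D),

$$
\mathcal I^R=-N\gamma_\Sigma-\sum_jw_j\langle j|\mathcal K\rho|j\rangle .\tag{12}
$$

The sub-flow through channel $i$ is then

$$
\mathcal I_i^R=-\gamma_i\sum_{j,k}\kappa_{jk}\,|\langle j|A_i|k\rangle|^2,\tag{13}
$$

where $\kappa_{jj}=N$ and, for $j\ne k$,

$$
\kappa_{jk}=\frac32+\frac{\lambda_k}{2\lambda_j}+\sum_{l\ne j,k}\Big(\frac{\lambda_l}{\lambda_k+\lambda_l}+\frac{\lambda_k}{\lambda_j+\lambda_l}\Big).
$$

Every $\kappa_{jk}$ exceeds $3/2$, and $A_i$ is normalized. The sign rule of Ref. [6] thus becomes

$$
\mathcal I^R_i\ \begin{cases}<-\frac32\gamma_i,&\gamma_i>0,\\[2pt] >\frac32|\gamma_i|,&\gamma_i<0 .\end{cases}\tag{14}
$$

By b1, the constant cannot be increased.

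The total flow obeys the same bound under a weaker hypothesis, and the converse holds as well. At a fixed time, the following statements are equivalent (Appendix D):

1. The maps $e^{s\mathcal K}$ are positive for all $s\ge0$, that is, the dynamics is P-divisible at that time.
2. At every full-rank state,
$$
\mathcal I^R\le-\tfrac32\gamma_\Sigma .\tag{15}
$$
3. $\mathcal I^R\le0$ at every full-rank state.
4. $\mathcal I^R$ is bounded above on the full-rank states.

Applied to $\mathcal K\otimes\mathrm{id}_N$, the equivalence characterizes CP-divisibility. The sign of one scalar field therefore suffices, whereas Refs. [7,8] use contraction in all tangent directions.

As in those works, the converse refers to all states, while an experiment reaches only the image of $\Phi_t$. On that image, Eq. (15) is a stronger test than the sign of the flow. If $\mathcal I^R>0$, then either Eq. (15) fails or $\gamma_\Sigma<0$, and in the latter case the Bloch volume already grows. Section V C shows that Eq. (15) can fail when no QFI of the system increases.

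## V. Two-level systems

Write $\rho=(\mathbb 1+\boldsymbol n\cdot\boldsymbol\sigma)/2$ and $A_i=\boldsymbol a_i\cdot\boldsymbol\sigma/\sqrt2$. The Kossakowski matrix $\Gamma=\sum_i\gamma_i\boldsymbol a_i\boldsymbol a_i^\dagger$ has the canonical rates as its eigenvalues.

### A. Two-parameter flow and complete positivity

A two-parameter model is a surface in the Bloch ball. Let $\boldsymbol l$ be its Euclidean unit normal at the current point $\boldsymbol n$. For every generator, its relative IDF is exactly (for proof, see Appendix E)

$$
\mathcal I^R=-\gamma_\Sigma-\frac{\boldsymbol b^\dagger\Gamma\boldsymbol b}{(1-|\boldsymbol n|^2)\,[1-(\boldsymbol l\cdot\boldsymbol n)^2]},\qquad
\boldsymbol b=\boldsymbol l-(\boldsymbol l\cdot\boldsymbol n)\boldsymbol n+i\,\boldsymbol l\times\boldsymbol n .\tag{16}
$$

Up to scalar factors, the vectors $\boldsymbol b$ are dense in $\mathbb C^3$. Hence

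$$
\boxed{\text{all }\gamma_i\ge0\iff \mathcal I^R\le-\gamma_\Sigma\ \text{ for all two-parameter models and full-rank states}.}\tag{17}
$$

Moving the threshold from $0$ to $-\gamma_\Sigma$ thus removes the need for an ancilla. The only additional input is the decay rate of the Bloch volume, Eq. (4).

For a Pauli generator at $\boldsymbol n=0$, Eq. (17) reduces to the known condition that no relaxation rate exceeds the sum of the other two [9,14]. That condition involves only $\mathrm{Re}\,\Gamma$. The states with $\boldsymbol n\ne0$ probe $\mathrm{Im}\,\Gamma$ as well, which makes the criterion sufficient.

### B. Divisibility of a single channel

A channel is *infinitesimally divisible* if it is a limit of products of elements of Lindblad semigroups [12]. This is the closure of the set of channels that memoryless dynamics can produce. For a qubit channel with $\det\Phi>0$ (for proof, see Appendix F),

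$$
\Phi\text{ is infinitesimally divisible}\iff R(\Phi)\le(\det\Phi)^{1/2}\ \text{ for all two-parameter models}.\tag{18}
$$

This test involves only prepared inputs and their outputs at one time. The sufficiency part builds on the normal-form classification of Wolf and Cirac [12].

Dephasing attains the bound in Eq. (18) at $\boldsymbol n=0$, on a plane containing its axis. It also preserves the QFI along that axis. For CP-divisible qubit dynamics, the optimal exponents of $\det\Phi_t$ are therefore $0$, $1/2$ and $3/4$ for $d=1,2,3$.

### C. Examples

*Dissipative channel.* The model of Ref. [6] has $n_{1,2}\mapsto hn_{1,2}$ and $1+n_3\mapsto h^2(1+n_3)$, so $\det\Phi_t=h^4$. For the complete model, $\mathcal D_Q\propto(1-|\boldsymbol n|^2)^{-1/2}$ gives

$$
R=|h|^3\Big[1+(1-h^2)\frac{(1+n_3)^2}{1-|\boldsymbol n|^2}\Big]^{-1/2},\tag{19}
$$

with $\boldsymbol n$ the initial vector. Near the ground state this approaches the envelope $|h|^3$ of Eq. (7), including during revivals.

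*Memory without backflow.* Take $\dot{\boldsymbol n}=-\boldsymbol n+v(t)\boldsymbol e_3$, with $v=3$ for $5\le t\le5+\ln(10/9)$ and $v=0$ otherwise. Then $\gamma_\Sigma=3/2$ and

$$
\boldsymbol n(t)=e^{-t}\boldsymbol n(0)+c(t)\boldsymbol e_3 ,
$$

where $c$ rises from $0$ to $3/10$ during the pulse and decays afterwards. Since $0\le c\le1-e^{-t}$, the map $\Phi_t$ is a mixture of the identity and a state preparation, so it is a channel. All trace distances and the Bloch volume decrease. The three relaxation rates equal one and satisfy the constraints of Refs. [9–11].

The QFI along a tangent vector $\boldsymbol m$ is $\mathcal F=|\boldsymbol m|^2+(\boldsymbol n\cdot\boldsymbol m)^2/(1-|\boldsymbol n|^2)$. With $\dot{\boldsymbol m}=-\boldsymbol m$,

$$
\dot{\mathcal F}=-2\mathcal F+\frac{2(\boldsymbol n\cdot\boldsymbol m)(\dot{\boldsymbol n}\cdot\boldsymbol m)}{1-|\boldsymbol n|^2}+\frac{2(\boldsymbol n\cdot\boldsymbol m)^2(\boldsymbol n\cdot\dot{\boldsymbol n})}{(1-|\boldsymbol n|^2)^2}
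\le-2\mathcal F\Big[1-\frac{|\boldsymbol n||\dot{\boldsymbol n}|}{1-|\boldsymbol n|^2}\Big].
$$

Outside the pulse, $\dot{\boldsymbol n}=-\boldsymbol n$ and the first expression is negative. During the pulse, $|\boldsymbol n|\le c+0.01$ and $|\dot{\boldsymbol n}|\le3.01-c$, so the last fraction is below $0.93$. Every QFI flow of the qubit, and hence every IDF, is thus negative at all times.

Nevertheless, at the end of the pulse the complete model at $\boldsymbol n(0)=0$ has

$$
\mathcal I^R=-3+\frac{\boldsymbol n\cdot\dot{\boldsymbol n}}{1-|\boldsymbol n|^2}=-3+\frac{81}{91}>-\frac94 .
$$

This violates Eq. (15) on an accessible state.

*Eternal non-Markovianity.* The Pauli dynamics with rates $(1,1,-\tanh t)$ is P-divisible, and Hall *et al.* [15] found that distance and volume witnesses miss it. For the equatorial model at $\boldsymbol n=0$, Eq. (16) gives $\mathcal I^R+\gamma_\Sigma=\tanh t$. The excess flow equals the magnitude of the negative rate.

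## VI. Conclusions

We have replaced the monotonicity of the IDQS by the optimal law $R\le|\det\Phi|^{3/(2N)}$ for complete models. The law holds for all invertible positive trace-preserving maps in every finite dimension. It sets a minimal speed for each sub-flow and an envelope for all revivals, and it yields a strictly stronger witness of memory. For qubits, the optimal two-parameter bound characterizes both CP-divisibility and infinitesimal divisibility without an ancilla.

For $N\ge3$ we have found the optimal exponent for $d=N^2-1$ and shown that it is zero for $d\le N^2-4$. The two intermediate values of $d$ remain open, as does an analogue of Eq. (17) in higher dimension.

## Appendix A: Proof of Eq. (9): The determinant limits the violation of majorization

*Step 1.* We first show that, for every $X>0$,

$$
\ln\det\Phi(X)-\ln\det X\ge\tfrac1N\ln|\det\Phi| .\tag{A1}
$$

This is a lower bound on the capacity of Gurvits [18], and we use the usual rescaling from that theory. The map

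$$
\Psi(Z)=\Phi(X)^{-1/2}\,\Phi(X^{1/2}ZX^{1/2})\,\Phi(X)^{-1/2}
$$

is positive and unital. It therefore contracts the operator norm on Hermitian matrices, so $|\det\Psi|\le1$. A map $Z\mapsto CZC^\dagger$ has determinant $|\det C|^{2N}$. Hence $|\det\Psi|=|\det\Phi|\,[\det X/\det\Phi(X)]^N$, which proves Eq. (A1).

*Step 2.* Let $\chi$ be the indicator function of $\{s>0:h_{\lambda'}(s)>h_\lambda(s)\}$. Both $h$ functions are piecewise linear, equal $1-Ns$ near zero, and vanish for $s\ge1$. This set is thus a finite union of bounded intervals away from zero. Define

$$
u(a)=\int_0^a\chi(s)\frac{ds}{s^2},\qquad f(a)=\exp\int_0^a\chi(s)\frac{ds}{s}.
$$

We claim that, for all $a,b>0$,

$$
\frac{f(a)}{f(b)}\le1+a\,[u(a)-u(b)].\tag{A2}
$$

Fix $b$ and set $\varphi(a)=1/a+u(a)-u(b)-f(a)/[af(b)]$. This function is continuous and $\varphi(b)=0$. Except at finitely many points,

$$
\varphi'(a)=\frac{1-\chi(a)}{a^2}\Big[\frac{f(a)}{f(b)}-1\Big].
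$$

Since $f$ is nondecreasing, $\varphi'\le0$ for $a<b$ and $\varphi'\ge0$ for $a>b$. Hence $\varphi\ge0$, which is Eq. (A2).

*Step 3.* Let $|k\rangle$ and $|j'\rangle$ be eigenbases of $\rho$ and $\Phi\rho$. Put $P_{jk}=\langle j'|\Phi(|k\rangle\langle k|)|j'\rangle$. Then

$$
P_{jk}\ge0,\qquad \sum_jP_{jk}=1,\qquad \sum_kP_{jk}\lambda_k=\lambda'_j .
$$

Choose $X=f(\rho)$ and $Y=f(\Phi\rho)$. We apply $\ln y\le y-1$ to the eigenvalues of $Y^{-1/2}\Phi(X)Y^{-1/2}$, and then use Eq. (A2):

$$
\ln\det\Phi(X)-\ln\det Y\le\sum_{j,k}P_{jk}\frac{f(\lambda_k)}{f(\lambda'_j)}-N
\le\sum_k\lambda_ku(\lambda_k)-\sum_j\lambda'_ju(\lambda'_j).
$$

Now add $\ln\det Y-\ln\det X$ to both sides. Since $au(a)-\ln f(a)=\int_0^\infty\chi(s)[a-s]_+\,ds/s^2$, we obtain

$$
\ln\det\Phi(X)-\ln\det X\le\int_0^\infty\chi(s)\,[h_\lambda(s)-h_{\lambda'}(s)]\frac{ds}{s^2}=-\Delta .
$$

Together with Eq. (A1), this proves Eq. (9). ∎

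## Appendix B: Proof of Eq. (10): Comparison of the Bures weights

The function $\max(h_\lambda,h_{\lambda'})$ is convex and piecewise linear with integer slopes. It equals $1-Ns$ near zero and vanishes for $s\ge1$. List each of its kinks as many times as the size of the jump in slope. This gives a positive probability vector $\lambda^\vee$ with $N$ entries and

$$
h_{\lambda^\vee}=\max(h_\lambda,h_{\lambda'}).
$$

It majorizes both $\lambda$ and $\lambda'$ [17], and is their join in the majorization lattice [19].

For $m>0$ below all the entries, $\int_m^\infty h_\lambda\,ds/s^2=1/m-N-\sum_j\ln(\lambda_j/m)$. Consequently,

$$
\Delta=\int_0^\infty(h_{\lambda^\vee}-h_\lambda)\frac{ds}{s^2}=\sum_j\ln\lambda_j-\sum_j\ln\lambda^\vee_j .\tag{B1}
$$

The function $F$ is symmetric and concave, hence Schur-concave, so $F(\lambda^\vee)\le F(\lambda')$.

Next, define $E(\lambda)=F(\lambda)-(2N-3)\sum_j\ln\lambda_j$. Using $\partial_jF=2w_j$, we find for $j\neq k$

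$$
(\lambda_j-\lambda_k)(\partial_jE-\partial_kE)=2(\lambda_j-\lambda_k)^2\sum_{l\ne j,k}\Big[\frac1{\lambda_j\lambda_k}-\frac1{(\lambda_j+\lambda_l)(\lambda_k+\lambda_l)}\Big]\ge0 .
$$

By the Schur–Ostrowski criterion [17], $E$ is Schur-convex, so $E(\lambda)\le E(\lambda^\vee)$. With Eq. (B1), we conclude that

$$
F(\lambda)-F(\lambda')\le F(\lambda)-F(\lambda^\vee)\le(2N-3)\Delta .\qquad∎
$$

## Appendix C: Proof of b1 and b2: Optimality

Let $\Phi$ be generated by the single jump operator $|1\rangle\langle2|$ at unit rate for a time $-\ln\eta$. Then $\det\Phi=\eta^N$, and we choose $\eta=\delta^{1/N}$.

Take $\rho$ diagonal, with $\lambda_2=\epsilon$, $\lambda_k=\epsilon^2$ for $k\ge3$, and the remaining weight in $\lambda_1$. The output is diagonal with $\lambda'_2=\eta\epsilon$, $\lambda_1'=\lambda_1+(1-\eta)\epsilon$, and the other entries unchanged.

As $\epsilon\to0$, the ratio $(\lambda'_j+\lambda'_k)/(\lambda_j+\lambda_k)$ tends to $\eta$ for the $2N-3$ ordered pairs $(2,2)$, $(2,k)$ and $(k,2)$ with $k\ge3$. It tends to one for all other pairs. Equation (6) gives

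$$
R\to\eta^{N-(2N-3)/2}=\eta^{3/2}=\delta^{3/(2N)},
$$

which proves b1.

For b2, consider traceless Hermitian tangent vectors with $X_{12}=X_{22}=0$. They form a space of dimension $N^2-4$. On it, $\Phi$ multiplies $X_{2k}$ and $X_{k2}$ by $\sqrt\eta$ for $k\ge3$ and leaves the other entries fixed.

The metric is $\frac12\sum_{j,k}|X_{jk}|^2/(\lambda_j+\lambda_k)$. By the limits above, each of its nonzero terms is multiplied by a factor tending to one. Thus $R\to1$ on every subspace of this space. Together with Eq. (5), this proves b2. ∎

## Appendix D: Proof of Eqs. (12)–(15): Flow of a complete model

Since $F=\mathrm{Tr}\ln(\rho\otimes\mathbb 1+\mathbb 1\otimes\rho)$, we have $\dot F=2\sum_jw_j\langle j|\dot\rho|j\rangle$, also at degenerate spectra. Equations (4) and (6) then give Eq. (12).

The Hamiltonian does not contribute to $\langle j|\dot\rho|j\rangle$. A channel with operator $A$ and unit rate contributes $\sum_k(|A_{jk}|^2\lambda_k-|A_{kj}|^2\lambda_j)$. Using $\sum_{j,k}|A_{jk}|^2=1$, we obtain Eq. (13) with $\kappa_{jk}=N+\lambda_k(w_j-w_k)$. For $j\ne k$,

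$$
\lambda_k(w_j-w_k)=\frac{\lambda_k}{2\lambda_j}-\frac12+\sum_{l\ne j,k}\Big(\frac{\lambda_k}{\lambda_j+\lambda_l}+\frac{\lambda_l}{\lambda_k+\lambda_l}-1\Big),
$$

which gives the stated form of $\kappa_{jk}$.

We turn to the equivalence. Assume statement 1, apply Eq. (7) to $e^{s\mathcal K}$, and differentiate at $s=0$. This gives statement 2. Equation (9) implies $\det e^{s\mathcal K}\le1$, so $\gamma_\Sigma\ge0$ and statement 3 follows too. Each of statements 2 and 3 implies statement 4.

It remains to show that statement 4 fails when statement 1 does. By Kossakowski's criterion [20], $\mathcal K$ generates a positive semigroup if and only if $\langle\phi|\mathcal K(|\psi\rangle\langle\psi|)|\phi\rangle\ge0$ for all orthonormal $\phi,\psi$. Suppose this quantity is negative for some pair.

Choose a state $\rho_0$ whose kernel is exactly $\mathbb C\phi$, close enough to $|\psi\rangle\langle\psi|$ that $\langle\phi|\mathcal K\rho_0|\phi\rangle<0$. For $\rho=(1-\epsilon)\rho_0+\epsilon|\phi\rangle\langle\phi|$, the weight of $\phi$ in Eq. (12) is $1/(2\epsilon)+O(1)$, and the other weights stay bounded. Hence $\mathcal I^R\to+\infty$ as $\epsilon\to0$. ∎

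## Appendix E: Proof of Eqs. (16) and (17): Two-parameter flow of a qubit

In Bloch coordinates, four times the metric is $G=\mathbb 1+\boldsymbol n\boldsymbol n^T/(1-|\boldsymbol n|^2)$. It has $G^{-1}=\mathbb 1-\boldsymbol n\boldsymbol n^T$ and $\det G=1/(1-|\boldsymbol n|^2)$. With $\boldsymbol l=\partial_1\boldsymbol n\times\partial_2\boldsymbol n$, the Gram determinant is

$$
16\,\mathcal D_Q^2=\det G\;\boldsymbol l^TG^{-1}\boldsymbol l=\frac{|\boldsymbol l|^2-(\boldsymbol l\cdot\boldsymbol n)^2}{1-|\boldsymbol n|^2}.\tag{E1}
$$

The Hamiltonian only rotates the ball, so we omit it. Equation (3) becomes $\dot{\boldsymbol n}=M\boldsymbol n+\boldsymbol v$, with

$$
M=C-\gamma_\Sigma\mathbb 1,\qquad C=\mathrm{Re}\,\Gamma,\qquad \boldsymbol v=i\sum_j\gamma_j\,\boldsymbol a_j\times\boldsymbol a_j^* .
$$

Here $\mathrm{tr}\,C=\gamma_\Sigma$, so $\mathrm{tr}\,M=-2\gamma_\Sigma$. The normal evolves as $\dot{\boldsymbol l}=(\mathrm{tr}M)\boldsymbol l-M\boldsymbol l$.

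At the time considered, rescale the parameters and choose axes so that $\boldsymbol l=(0,0,1)$ and $\boldsymbol n=(p,0,q)$. Put $S=1-q^2$. The logarithmic derivative of Eq. (E1) gives

$$
\mathcal I^R+\gamma_\Sigma=\frac{\gamma_\Sigma q^2-C_{33}-qv_3}{S}+\frac{\boldsymbol n^TC\boldsymbol n-\gamma_\Sigma(p^2+q^2)+pv_1+qv_3}{S-p^2}.
$$

Multiply by $-S(S-p^2)$ and substitute $\gamma_\Sigma=C_{11}+C_{22}+C_{33}$. The right-hand side becomes

$$
p^2q^2C_{11}-2SpqC_{13}+S^2C_{33}+p^2C_{22}-Spv_1-p^2qv_3 .\tag{E2}
$$

For real vectors $\boldsymbol r$ and $\boldsymbol s$, we have

$$
(\boldsymbol r+i\boldsymbol s)^\dagger\Gamma(\boldsymbol r+i\boldsymbol s)=\boldsymbol r^TC\boldsymbol r+\boldsymbol s^TC\boldsymbol s+(\boldsymbol r\times\boldsymbol s)\cdot\boldsymbol v .
$$

The real and imaginary parts of $\boldsymbol b$ are $\boldsymbol r=(-pq,0,S)$ and $\boldsymbol s=(0,p,0)$, with $\boldsymbol r\times\boldsymbol s=(-Sp,0,-p^2q)$. Expression (E2) therefore equals $\boldsymbol b^\dagger\Gamma\boldsymbol b$. This proves Eq. (16) and the forward implication in Eq. (17).

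For the converse, take any unit vector $\boldsymbol l$ and any $\boldsymbol s\perp\boldsymbol l$ with $|\boldsymbol s|<1$. The choice $\boldsymbol n=\boldsymbol s\times\boldsymbol l$ gives $\boldsymbol b=\boldsymbol l+i\boldsymbol s$.

Every nonzero $\boldsymbol z\in\mathbb C^3$ can be multiplied by a phase so that $\boldsymbol z^T\boldsymbol z\ge0$. Its real and imaginary parts are then orthogonal, with $|\mathrm{Im}\,\boldsymbol z|\le|\mathrm{Re}\,\boldsymbol z|$. After rescaling, $\boldsymbol z$ is thus a limit of the vectors $\boldsymbol b$ above. If $\boldsymbol b^\dagger\Gamma\boldsymbol b\ge0$ for all of them, then $\Gamma\ge0$. ∎

## Appendix F: Proof of Eq. (18): Infinitesimal divisibility of qubit channels

*Necessity.* Integrating Eq. (17) and using Eq. (4) gives $R\le(\det\Phi)^{1/2}$ for each element of a Lindblad semigroup. Both sides are multiplicative under composition and continuous at invertible channels. The bound therefore passes to limits of products.

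*Sufficiency.* We use Theorems 18 and 24 of Ref. [12]. For a qubit channel $\Phi$, there are invertible matrices $U,V$ such that

$$
\tilde\Phi(X)=U\Phi(VXV^\dagger)U^\dagger
$$

is a channel in Lorentz normal form. If this form is not diagonal, $\Phi$ is infinitesimally divisible. If it is diagonal, it acts as $\boldsymbol n\mapsto\mathrm{diag}(s_1,s_2,s_3)\,\boldsymbol n$. In that case $\Phi$ is infinitesimally divisible whenever $\min_ks_k^2\ge s_1s_2s_3>0$.

To a two-parameter model we associate $L=\boldsymbol l\cdot(\boldsymbol\sigma-\boldsymbol n)$, with $\boldsymbol l$ as in Eq. (E1). Every nonzero Hermitian $L$ with $\mathrm{Tr}\,L\rho=0$ arises in this way. Equation (E1) reads

$$
\mathcal D_Q^2=-\frac{\det L}{64\det\rho}.
$$

Let $T$ be the linear part of $\Phi$ on the Bloch ball, so that $\det T=\det\Phi$. The output normal is $(\det T)\,(T^{-1})^T\boldsymbol l$. The output operator $L'$ therefore obeys $\Phi^*(L')=(\det\Phi)L$, where $\Phi^*$ is the adjoint map. Writing $L=\Phi^*(Z)$, we find

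$$
\frac{R^2}{\det\Phi}=Q(\Phi;\rho,Z)\equiv\frac{\det\Phi\;\det Z\;\det\rho}{\det\Phi^*(Z)\;\det\Phi(\rho)} .\tag{F1}
$$

Here $Z$ ranges over the nonzero Hermitian matrices with $\mathrm{Tr}[Z\Phi(\rho)]=0$. The value of $Q$ does not depend on the normalization of $\rho$.

Set $\tilde\rho=V^{-1}\rho(V^\dagger)^{-1}$ and $\tilde Z=(U^\dagger)^{-1}ZU^{-1}$. This is a bijection onto the admissible pairs for $\tilde\Phi$, and

$$
\tilde\Phi(\tilde\rho)=U\Phi(\rho)U^\dagger,\qquad \tilde\Phi^*(\tilde Z)=V^\dagger\Phi^*(Z)V,\qquad \det\tilde\Phi=|\det U\det V|^4\det\Phi .
$$

All factors of $\det U$ and $\det V$ cancel in Eq. (F1), so $Q(\tilde\Phi;\tilde\rho,\tilde Z)=Q(\Phi;\rho,Z)$.

Assume now that $Q\le1$ for all models. If the normal form is not diagonal, there is nothing to prove. If it is diagonal, then $s_1s_2s_3=\det\tilde\Phi>0$. The choice $\tilde\rho=\mathbb 1/2$, $\tilde Z=\sigma_k$ gives $s_1s_2s_3/s_k^2\le1$ for each $k$. Hence $\Phi$ is infinitesimally divisible. ∎
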